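\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs,fullpage,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\walk}{\mathrm{walk}}
\newcommand{\fn}[2]{{}^{#1}#2}
\newcommand{\M}[2]{\mathcal M_{(#1,#2)}}
\newcommand{\Mk}{\mathcal M_\kappa}
\newcommand{\dd}[2]{\mathfrak d^{#1}_{#2}}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\restr}{\mathord{\restriction}}
\newcommand{\append}{{}^\frown}
\setlist[enumerate]{label=(\arabic*)}

\title{Uniformity and Cofinality for Singular Product Spaces}
\author{Claude}
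\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be singular of cofinality $\kappa$. Hayashi and van der Vlugt gave lower bounds for the uniformity and cofinality numbers of the $\kappa$-meagre ideal on the higher Baire and Cantor spaces at $\mu$. We determine the exact values for all but one kind of space, where we determine only the cofinality. One of the cofinality computations uses a covering hypothesis whose failure requires large cardinals. It rests on a theorem about dominating numbers: under this hypothesis, the cofinality of $\fn\nu\omega$ is $2^\nu$ for every $\nu\geq\aleph_2$, whatever the size of the continuum.
\end{abstract}

\maketitle

\section{Introduction}

The uniformity and the cofinality of the meagre ideal on the reals are two entries of the Cicho\'n diagram, and cardinal arithmetic decides neither of them. Both have analogues for the ideal $\Mk$ of $\kappa$-meagre subsets of $\fn\kappa\kappa$, where $\kappa$ is regular; see \cite{BBFM18,Bre22}. Hayashi and van der Vlugt \cite{HV26} recently extended the subject to a singular cardinal $\mu$ of cofinality $\kappa$. They classified the spaces obtained from $\fn\kappa\mu$, $\fn\mu2$, $\fn\mu\kappa$ and $\fn\mu\mu$ with the bounded, ${<}\kappa$-box and ${<}\mu$-box topologies, and showed that most of them have additivity and covering number $\kappa^+$.

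For the other two characteristics they obtained lower bounds. The uniformity is at least $\mu^{<\mu}$ for $(\fn\mu\mu,\bd)$ and for the ${<}\mu$-box spaces with domain $\mu$. For $(\fn\kappa\mu,\kappa)$ and $(\fn\mu\mu,\kappa)$ it is at least each of $\non(\Mk)$, $\mu^{<\kappa}$ and $\cf([\mu]^\kappa)$. Following Brendle \cite{Bre22}, they bounded the cofinality from below by dominating numbers. In the metrisable case, Brian \cite{Bri23} had already proved that the meagre ideal of $\fn\omega\nu$ has uniformity $\non(\mathcal M)\cdot\cf([\nu]^\omega)$, and had placed its cofinality between $\nu^+\cdot\cf([\nu]^\omega)\cdot\cof(\mathcal M)$ and $2^\nu$.

We replace these bounds by exact values. One value depends on the following instance of the covering form of Shelah's strong hypothesis:
\begin{equation}
\cf([\lambda]^\nu)=\lambda\quad\text{for every cardinal $\lambda<2^\nu$ with $\cf(\lambda)>\nu$.}\tag*{$(\ast)_\nu$}
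\end{equation}
This holds if $2^\nu\leq\nu^{+\omega+1}$. It also holds for all uncountable $\nu$ if $0^\sharp$ does not exist.

\begin{thm}\label{thm:main}
The uniformity and cofinality numbers are as in Table~\ref{table}. The entry marked $\dagger$ holds whenever $\nu=\mu^{<\kappa}$ satisfies $(\ast)_\nu$ or $\nu\geq\beth_\omega(\kappa)$. All other entries are theorems of $\mathsf{ZFC}$.
\end{thm}

\begin{table}[h]
\caption{Overview of the values. If $\mu\leq2^{<\kappa}$, the spaces in the last row have the values of the middle row.}\label{table}
\small
\begin{tabular}{lll}
\toprule
Spaces & Uniformity & Cofinality\\
\midrule
$(\fn\mu\rho,\bd)$, $(\fn\mu\rho,\mu)$ for $\rho\in\{2,\kappa,\mu\}$ & $2^\mu$ & $2^{(\rho^{<\mu})}$\\[2pt]
$(\fn\kappa\mu,\kappa)$, $(\fn\mu\mu,\kappa)$ & $\max\{\non(\Mk),\cf([\mu]^\kappa)\}$ & $2^{(\mu^{<\kappa})}\quad\dagger$\\[2pt]
$(\fn\mu2,\kappa)$, $(\fn\mu\kappa,\kappa)$ if $2^{<\kappa}<\mu$ & not determined here & $\max\{\cof(\Mk),\cf([\mu]^{2^{<\kappa}})\}$\\
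\bottomrule
\end{tabular}
\end{table}

The marked entry leads to an older problem. Let $\dd\nu\kappa$ be the cofinality of $\fn\nu\kappa$ under everywhere domination. Jech and Prikry \cite{JP84} asked whether $\dd{\omega_1}\omega<2^{\aleph_1}$ is consistent, and used covering to exclude this when $2^{\aleph_0}<2^{\aleph_1}$. It is known that $\dd\nu\kappa=2^\nu$ if $\nu^\kappa=\nu$ (see \cite{Hat14}). Shelah \cite{She19} proved that $\mathfrak d_\mu=\dd\mu\kappa$ equals $2^\mu$ if $\sigma^\kappa<\mu$ for all $\sigma<\mu$. Hayashi \cite{Hay26} gave further lower bounds for $\mathfrak d_\mu$ and showed that $\mathfrak d_\mu<2^\mu$ is consistent for uncountable $\kappa$. For $\kappa=\omega$ he found obstacles to forcing this with the $\mu$-chain condition, but the consistency remained open. The difficulty is that $2^\kappa$ may be much larger than $\nu$. Our next theorem places no restriction on $2^\kappa$.

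\begin{thm}\label{thm:dom}
If $\nu\geq\max\{\kappa^{++},2^{<\kappa}\}$ and $(\ast)_\nu$ holds, then $\dd\nu\kappa=2^\nu$.
\end{thm}

Thus the consistency of $\dd\nu\omega<2^\nu$ for some $\nu\geq\aleph_2$ requires large cardinals. In particular this applies to $\mathfrak d_\mu<2^\mu$ for $\mu$ of countable cofinality. We have not been able to remove $(\ast)_\nu$ altogether, and our method does not reach the case $\nu=\kappa^+$ of Jech and Prikry.

\subsection{Overview of this paper}
Section~\ref{sec:top} reduces most of the spaces to spaces of the form $\fn\kappa\nu$. In Section~\ref{sec:non} we extend Brian's formula to every regular $\kappa$, with no assumption on $2^{<\kappa}$, and deduce the uniformity numbers. Section~\ref{sec:dom} proves Theorem~\ref{thm:dom} and can be read independently of the two preceding sections. Section~\ref{sec:cof} computes the cofinality numbers. Theorem~\ref{thm:main} is the combination of Corollary~\ref{crl:non}, Theorems~\ref{thm:cof mu} and~\ref{thm:cof kappa}, and Proposition~\ref{prp:cof cantor}.

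\subsection{Preliminaries}
Throughout, $\kappa$ is an infinite regular cardinal, possibly $\omega$, and $\mu$ is singular of cofinality $\kappa$. We fix a continuous increasing sequence of cardinals $\langle\mu_i\mid i<\kappa\rangle$ cofinal in $\mu$, with $\mu_0=0$ and $\mu_1>\kappa$.

For a partial function $s$ from $\delta$ to $\rho$, let $[s]=\{x\in\fn\delta\rho\mid s\subseteq x\}$. The spaces $(\fn\mu\rho,\bd)$, $(\fn\delta\rho,\kappa)$ and $(\fn\mu\rho,\mu)$ have as a base the sets $[s]$ where $\dom(s)$ is, respectively, bounded, of size ${<}\kappa$, or of size ${<}\mu$. We call such $s$ the \emph{conditions} of the space. The set $\fn\kappa\rho$ always carries the ${<}\kappa$-box topology, which is also its bounded topology.

\emph{Meagre} always means a union of $\kappa$ nowhere dense sets, and $\M X\tau$ is the ideal of meagre sets. Its uniformity is the least size of a nonmeagre set, and its cofinality is the least size of a $\subseteq$-cofinal subfamily. The union of a chain of fewer than $\kappa$ conditions is a condition. Hence a union of fewer than $\kappa$ nowhere dense sets is nowhere dense, and no nonempty open set is meagre.

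We use the following standard facts, in which $\eta$ is regular.

\begin{fct}\label{fct:basic}\leavevmode
\begin{enumerate}
\item If $\nu>\kappa$, then $\nu\leq\cf([\nu]^\kappa)$ and $\nu^\kappa=2^\kappa\cdot\cf([\nu]^\kappa)$.
\item $(\rho^{<\kappa})^{<\kappa}=\rho^{<\kappa}$, and $(\rho^{<\mu})^\kappa=2^\mu$ for $2\leq\rho\leq\mu$.
\item For $\rho\geq2$, an antichain of partial functions into $\rho$, each of size ${<}\eta$, has size at most $\rho^{<\eta}$ \cite[Lemma VII.6.10]{Kun80}.
\item If $\nu\geq\eta$, then $\cf(\dd\nu\eta)>\nu$.
\end{enumerate}
\end{fct}

For (4), suppose that $\bigcup_{i<\nu}\mathcal D_i$ is dominating in $\fn{\nu\times\nu}\eta$ and each $\mathcal D_i$ has size ${<}\dd\nu\eta$. Choose $f$ so that no $g(i,\cdot)$ with $g\in\mathcal D_i$ dominates $f(i,\cdot)$. Then $f$ is not dominated.

We also justify the two remarks after $(\ast)_\nu$. The first holds because $\cf([\nu^{+n}]^\nu)=\nu^{+n}$ for $0<n<\omega$. For the second, let $\cf(\lambda)>\nu>\omega$. By Jensen's covering theorem \cite[Chapter 18]{Jec03}, every set in $[\lambda]^\nu$ is contained in a bounded constructible subset of $\lambda$ of size $\nu$. All such sets belong to $L_\lambda$.

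\section{Topological considerations}\label{sec:top}

Under a continuous open map, preimages of meagre sets are meagre. As observed in \cite{HV26}, a continuous open surjection from $X$ to $Y$ therefore shows that the uniformity for $X$ is at least that for $Y$.

We need two comparisons between spaces. The first is a version of the standard characterisation of collapsing forcing.

\begin{lmm}\label{lmm:tree}
Let $\rho\geq2$, and suppose that either
\begin{enumerate}[label=(\alph*)]
\item $X=(\fn\mu\rho,\bd)$ and $\nu=\rho^{<\mu}$, or
\item $X=(\fn\delta\rho,\kappa)$ for a cardinal $\delta$ with $\kappa\leq\delta\leq\nu=\rho^{<\kappa}$.
\end{enumerate}
Then there are a comeagre $G\subseteq X$ and a surjection $\pi\colon G\to\fn\kappa\nu$ such that $A\subseteq X$ is meagre if and only if $\pi[A\cap G]$ is meagre. In particular, the meagre ideals of $X$ and $\fn\kappa\nu$ have the same uniformity and the same cofinality.
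\end{lmm}

\begin{proof}
The set $P$ of conditions has size $\nu$. Let $\epsilon=\mu$ in case (a) and $\epsilon=\kappa$ in case (b). The sequences
\begin{equation}\label{eq:antichain}
\langle0\rangle^\xi\append\langle1\rangle\append t\qquad(\xi<\epsilon,\ t\in\fn\xi\rho)
\end{equation}
form an antichain of size $\nu$. For $\alpha<\kappa$, copy it to $[\mu_\alpha,\mu)$ in case (a), and to the $\alpha$-th of $\kappa$ disjoint sets in $[\delta]^\kappa$ in case (b). Enumerate the copy without repetition as $W_\alpha=\{w_{\alpha,q}\mid q\in P\}$. Each condition is compatible with all members of some $W_\alpha$, and so has $\nu$ pairwise incompatible extensions.

We define conditions $p_s$ for $s\in\fn{<\kappa}\nu$, starting with $p_\emptyset=\emptyset$ and taking unions at limits. Given $p_s$ with $\dom(s)=\alpha$, consider those unions $p_s\cup q\cup w_{\alpha,q}$, for $q\in P$, that are functions. They are pairwise incompatible. So we can choose a maximal antichain $\{p_{s\append\langle\gamma\rangle}\mid\gamma<\nu\}$ of extensions of $p_s$, of size exactly $\nu$, which contains an extension of each of them.

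By induction and ${<}\kappa$-closure, each level $\{p_s\mid s\in\fn\alpha\nu\}$ is a maximal antichain. Moreover, every $q\in P$ is extended by some $p_t$. Indeed, choose $\alpha$ such that $q\cup w_{\alpha,q}$ is a condition, and then $s\in\fn\alpha\nu$ such that $p_s$ is compatible with it. Some $p_{s\append\langle\gamma\rangle}$ extends $q$.

Let $G=\bigcap_{\alpha<\kappa}\bigcup_{s\in\fn\alpha\nu}[p_s]$, and for $x\in G$ let $\pi(x)=\bigcup\{s\mid p_s\subseteq x\}$. Then $G$ is comeagre and $\pi$ is onto. A set $A\subseteq G$ is nowhere dense if and only if every $s$ has an extension $t$ with $A\cap[p_t]=\emptyset$. This is equivalent to $\pi[A]$ being nowhere dense, and the lemma follows.
\end{proof}

\begin{lmm}\label{lmm:box}
There is a continuous open surjection from $(\fn\mu\rho,\mu)$ to $(\fn\mu\rho,\bd)$.
\end{lmm}

\begin{proof}
Partition each interval $[\mu_i,\mu_{i+1})$ into sets $J_\alpha$ of size $\mu_{i+1}$, indexed by $\alpha\in[\mu_i,\mu_{i+1})$. Let $\pi(x)(\alpha)=c$ if $x$ takes the value $c$ at all but fewer than $|J_\alpha|$ points of $J_\alpha$, and let it be $0$ if there is no such $c$. Since $\pi(x)\restr\mu_j$ depends only on $x\restr\mu_j$, the map $\pi$ is continuous.

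Suppose that $x\in[s]$ and $|s|\leq\mu_j$, and let $y\supseteq\pi(x)\restr\mu_j$. Let $x'$ agree with $x$ on $\mu_j\cup\dom(s)$ and take the value $y(\alpha)$ on the rest of $J_\alpha$, for each $\alpha\geq\mu_j$. Then $x'\in[s]$ and $\pi(x')=y$. Hence $\pi$ is open. Taking $s=\emptyset$ and $j=0$ shows that it is onto.
\end{proof}

\section{Uniformity numbers}\label{sec:non}

For a cardinal $\nu\geq\kappa$, write $\nn(\nu)=\non(\M{\fn\kappa\nu}\kappa)$, so that $\nn(\kappa)=\non(\Mk)$. A surjection $\nu'\to\nu$ induces a continuous open surjection $\fn\kappa{\nu'}\to\fn\kappa\nu$, so $\nn$ is monotone.

\begin{thm}\label{thm:non}
$\nn(\nu)=\max\{\non(\Mk),\cf([\nu]^\kappa)\}$ for every cardinal $\nu\geq\kappa$.
\end{thm}

The case $\kappa=\omega$ is due to Brian \cite{Bri23}. He uses Shelah's theorem \cite{She93} that $[\nu]^\omega$ has a stationary subset of size $\cf([\nu]^\omega)$. That approach needs subsets of $\nu$ of size $\kappa$ closed under functions of ${<}\kappa$ arguments, and these need not exist if $2^{<\kappa}>\kappa$. We instead adapt the method of Shelah's proof. We use larger models, but reconstruct only the $\kappa$ many ordinals that occur in a single point.

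We first treat small $\nu$. In this section, $\lambda=\max\{\kappa^+,2^{<\kappa}\}$ and $\theta=\lambda^+$. Note that $\lambda^{<\kappa}=\lambda$.

\begin{lmm}\label{lmm:small}
$\nn(\lambda)=\nn(\kappa)$.
\end{lmm}

\begin{proof}
If $2^{<\kappa}>\kappa$, apply Lemma~\ref{lmm:tree} to $\fn\kappa\kappa$. Otherwise, choose a nonmeagre $Y_\alpha\subseteq\fn\kappa\alpha$ of size $\nn(\kappa)$ for each $\alpha\in[\kappa,\kappa^+)$. Let $D_\xi\subseteq\fn\kappa\lambda$ be open dense for $\xi<\kappa$. As $\kappa^{<\kappa}=\kappa$, there is an $\alpha$ such that every $s\in\fn{<\kappa}\alpha$ has, for every $\xi$, an extension $t\in\fn{<\kappa}\alpha$ with $[t]\subseteq D_\xi$. Then $Y_\alpha$ meets $\bigcap_\xi D_\xi$. So $\bigcup_\alpha Y_\alpha$ is nonmeagre, and it has size $\kappa^+\cdot\nn(\kappa)=\nn(\kappa)$.
\end{proof}

We need two theorems of Shelah; see \cite[\S\,2 and \S\,5]{AM10}. Let $S=\{\delta<\theta\mid\cf(\delta)=\kappa\}$, and let $\Psi$ be a sufficiently large regular cardinal.

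\begin{fct}\label{fct:pcf}\leavevmode
\begin{enumerate}
\item There are cofinal sets $C_\delta\subseteq\delta$, for $\delta\in S$, such that every club $E\subseteq\theta$ contains some $\delta\in S$ with $C_\delta\subseteq E$.
\item Let $\fa$ be a set of regular cardinals above $\theta$ with $|\fa|<\theta$. There are a family $F_\fa\subseteq\prod\fa$ of size at most $\cf(\prod\fa)$ and a parameter $z_\fa$ with the following property. Suppose that $N$ is the union of a continuous chain $\langle N_i\mid i<\theta\rangle$ of elementary submodels of $H(\Psi)$ with $N_i\in N_{i+1}$, that $|N|=\theta$ and $\theta+1\subseteq N$, and that $\fa,z_\fa\in N$. Then $\langle\sup(N\cap\sigma)\mid\sigma\in\fa\rangle\in F_\fa$.
\end{enumerate}
\end{fct}

In (2), $z_\fa$ is a system of universal sequences for $\mathrm{pcf}(\fa)$ that are minimally obedient at cofinality $\theta$, and $F_\fa$ consists of the maxima of finitely many of their terms.

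\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let $u=\cf([\nu]^\kappa)$. The lower bound is as in \cite{Bri23,HV26}. If $A\subseteq\fn\kappa\nu$ has size ${<}u$, then some $c\in[\nu]^\kappa$ is contained in the range of no member of $A$. So $A$ is covered by the nowhere dense sets $\{x\mid\gamma\notin\ran(x)\}$ for $\gamma\in c$. Also $\nn(\nu)\geq\nn(\kappa)$ by monotonicity.

For the upper bound, Lemma~\ref{lmm:small} lets us assume that $\nu\geq\theta$. The proof has three parts: we define finite walks, use them to define a small set $Z$, and show that $Z$ is nonmeagre.

\smallskip
(I)\quad For $0<\beta\leq\nu$, fix a continuous increasing map $e_\beta\colon\cf(\beta)\to\beta$ with cofinal range. For successor $\beta$ this means $e_\beta(0)=\beta-1$. Call $\sigma$ \emph{large} if it is regular and $\theta<\sigma\leq\nu$. An \emph{oracle} is a partial function $w$ that sends pairs $(\sigma,\zeta)$, with $\sigma$ large and $\zeta<\theta$, to ordinals below $\sigma$.

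Let $\delta\in S$, and let $t=\langle\xi_0,\dots,\xi_{n-1}\rangle$ be a nonempty sequence of ordinals below $\delta$. Let $\zeta_k$ be the least element of $C_\delta$ greater than $\xi_k$ and than all $\zeta_l$ with $l<k$. Put $\beta_0=\nu$ and
\[
\beta_{k+1}=\begin{cases}
e_{\beta_k}\big(w(\cf(\beta_k),\zeta_k)\big)&\text{if $\cf(\beta_k)$ is large,}\\
e_{\beta_k}(\xi_k)&\text{if $\cf(\beta_k)$ is not large and $\xi_k<\cf(\beta_k)$,}\\
0&\text{otherwise.}
\end{cases}
\]
If all the required values of $w$ are defined, we set $\walk^w_\delta(t)=\beta_n$. This is an ordinal below $\nu$.

\smallskip
(II)\quad For $\delta\in S$, fix a surjection $b_\delta$ from $\lambda$ onto the set of nonempty finite sequences in $\delta$. Fix a nonmeagre $Y\subseteq\fn\kappa\lambda$ of size $\nn(\kappa)$, and a cofinal $Q\subseteq[\nu+1]^{\leq\kappa}$ of size $u$. For $c\in Q$, let $\fa(c)$ be the set of large cardinals in $c$. The functions $\sigma\mapsto\sup(d\cap\sigma)$, for $d\in Q$, are cofinal in $\prod\fa(c)$. Hence $|F_{\fa(c)}|\leq u$.

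Each $f\in F_{\fa(c)}$ gives an oracle $w_f(\sigma,\zeta)=e_{f(\sigma)}(\zeta)$. Let $Z$ consist of all total functions on $\kappa$ of the form
\[
\walk^{w_f}_\delta\circ b_\delta\circ y\qquad(\delta\in S,\ y\in Y,\ c\in Q,\ f\in F_{\fa(c)}).
\]
Since $\theta\leq\nu\leq u$, we have $|Z|\leq\nn(\kappa)\cdot u$.

\smallskip
(III)\quad Let $D_\xi\subseteq\fn\kappa\nu$ be open dense for $\xi<\kappa$. Build a continuous chain $\langle N_i\mid i<\theta\rangle$ of elementary submodels of $H(\Psi)$ of size $\lambda$ such that:
\begin{itemize}
\item $\lambda+1\subseteq N_0$, and $N_0$ contains $\nu$, $\langle D_\xi\mid\xi<\kappa\rangle$ and all the objects fixed above, including the map $c\mapsto z_{\fa(c)}$;
\item $\langle N_j\mid j\leq i\rangle\in N_{i+1}$ and $\fn{<\kappa}{N_i}\subseteq N_{i+1}$.
\end{itemize}
Let $N$ be the union. For large $\sigma$, put $\chi_i(\sigma)=\sup(N_i\cap\sigma)$ and $\chi(\sigma)=\sup(N\cap\sigma)$. If $\sigma\in N_j$, then $\langle\chi_i(\sigma)\mid j\leq i<\theta\rangle$ is continuous, strictly increasing and cofinal in $\chi(\sigma)$. It therefore agrees with $e_{\chi(\sigma)}$ on a club. By diagonal intersection, there is a club $E\subseteq\theta$ such that for all $\zeta\in E$,
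\begin{equation}\label{eq:club}
N_\zeta\cap\theta=\zeta,\quad\text{and}\quad\chi_\zeta(\sigma)=e_{\chi(\sigma)}(\zeta)\text{ for all large }\sigma\in N_\zeta.
\end{equation}
Choose $\delta\in E\cap S$ with $C_\delta\subseteq E$. Consider the oracle $w(\sigma,\zeta)=\chi_\zeta(\sigma)$ for $\zeta<\delta$, which belongs to $N_{\delta+1}$.

In every walk with this oracle,
\begin{equation}\label{eq:walk}
\beta_k\in N_{\zeta_k}\text{ for }k<n,\quad\text{and}\quad\beta_n\in N_\delta.
\end{equation}
Indeed, $\beta_0\in N_0$. If $\beta_k\in N_{\zeta_k}$, then $\beta_{k+1}$ is definable from parameters in $N_{\zeta_k+1}$, and so belongs to that model.

Conversely, every $\alpha\in N_\delta\cap\nu$ is the result of a walk. Suppose that we have reached $\beta_k>\alpha$. The least $\eta$ with $e_{\beta_k}(\eta)\geq\alpha$ belongs to $N_\delta$. If $\cf(\beta_k)$ is not large, then $\eta\in N_\delta\cap\theta=\delta$, and we take $\xi_k=\eta$. Otherwise we take $\xi_k<\delta$ with $\eta\in N_{\xi_k}$, so that $w(\cf(\beta_k),\zeta_k)\geq\eta$. In both cases $\alpha\leq\beta_{k+1}<\beta_k$, so we reach $\alpha$ after finitely many steps.

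Thus $\pi=\walk^w_\delta\circ b_\delta$ maps $\lambda$ onto $N_\delta\cap\nu$, and $\pi\in N_{\delta+1}$. Since $\cf(\delta)=\kappa$, the model $N_\delta$ is closed under ${<}\kappa$-sequences. By elementarity, every $s\in\fn{<\kappa}{(N_\delta\cap\nu)}$ has, for every $\xi<\kappa$, an extension $t\in\fn{<\kappa}{(N_\delta\cap\nu)}$ with $[t]\subseteq D_\xi$. So $\{y\in\fn\kappa\lambda\mid\pi\circ y\in D_\xi\}$ is open dense. As $Y$ is nonmeagre, there is $y\in Y$ with $\pi\circ y\in\bigcap_\xi D_\xi$, and we may choose it in $N_{\delta+1}$.

The set of large cardinals at which $w$ is consulted in computing $\pi\circ y$ has size at most $\kappa$ and belongs to $N_{\delta+1}$. It is therefore contained in some $c\in Q\cap N_{\delta+1}$. By Fact~\ref{fct:pcf}\,(2), $f=\chi\restr\fa(c)$ belongs to $F_{\fa(c)}$. By \eqref{eq:club} and \eqref{eq:walk}, the oracles $w$ and $w_f$ agree at every pair that is consulted. Hence $\pi\circ y\in Z\cap\bigcap_\xi D_\xi$, and $Z$ is nonmeagre.
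\end{proof}

\begin{crl}\label{crl:non}\leavevmode
\begin{enumerate}
\item $\non(\M{\fn\kappa\mu}\kappa)=\non(\M{\fn\mu\mu}\kappa)=\max\{\non(\Mk),\cf([\mu]^\kappa)\}$. If $\mu\leq2^{<\kappa}$, this is also the uniformity for $(\fn\mu2,\kappa)$ and $(\fn\mu\kappa,\kappa)$.
\item $\non(\M{\fn\mu\rho}\bd)=\non(\M{\fn\mu\rho}\mu)=2^\mu$ for $\rho\in\{2,\kappa,\mu\}$.
\end{enumerate}
\end{crl}

\begin{proof}
By Lemma~\ref{lmm:tree}, all the spaces in (1) have uniformity $\nn(\mu^{<\kappa})$. The first of them has uniformity $\nn(\mu)$ by definition, so Theorem~\ref{thm:non} applies.

For (2), let $\nu=\rho^{<\mu}$. Since $\nu\geq2^\kappa$, we have $\cf([\nu]^\kappa)=\nu^\kappa=2^\mu$. By Lemmas~\ref{lmm:tree} and~\ref{lmm:box}, both uniformity numbers are at least $\nn(\nu)\geq2^\mu$. They are at most $|\fn\mu\rho|=2^\mu$.
\end{proof}

It is asked in \cite[\S\,4]{HV26} whether the uniformity numbers in (1) can be smaller than $\mu^\kappa$ when $\kappa=\omega$. They can: after adding $\mu^{++}$ Cohen reals to a model of $\mathsf{GCH}$, both equal $\mu^+$, while $\mu^\omega=\mu^{++}$. For $\fn\omega\mu$ this already follows from Brian's theorem.

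\section{Dominating numbers}\label{sec:dom}

For regular $\eta$, an \emph{$\eta$-slalom} from $I$ to $Z$ is a function $S\colon I\to[Z]^{<\eta}$. It \emph{captures} $f\colon I\to Z$ if $f(i)\in S(i)$ for all $i\in I$. The associated cardinals are studied in \cite{MPS04}, and we claim no novelty for the next lemma.

\begin{lmm}\label{lmm:slalom}
Let $\nu\geq\eta$ and $|I|\leq\nu$.
\begin{enumerate}
\item If $|Z|\leq\nu$, then $\dd\nu\eta$ many $\eta$-slaloms suffice to capture all functions $I\to Z$.
\item If $|Z|\leq\lambda$ and $\dd\nu\eta\leq\lambda$, then $\cf([\lambda]^\nu)$ many suffice.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) We may take $Z=\nu$. Let $B=\{\beta\leq\nu\mid\cf(\beta)=\eta\}$, and fix increasing cofinal maps $e_\beta\colon\eta\to\beta$ for $\beta\in B$. Let $h_\xi(\beta)$ be the least $j$ with $\xi<e_\beta(j)$ if $\xi<\beta$, and $0$ otherwise. For $g\colon I\times B\to\eta$, put
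\[
S_g(i)=\{\xi<\nu\mid h_\xi(\beta)\leq g(i,\beta)\text{ for all }\beta\in B\}.
\]
Suppose that $S_g(i)$ has at least $\eta$ elements. The supremum $\beta$ of the first $\eta$ of them is in $B$, yet all these elements lie below $e_\beta(g(i,\beta))$. This is impossible, so $S_g$ is an $\eta$-slalom. It captures $f$ whenever $g$ dominates $(i,\beta)\mapsto h_{f(i)}(\beta)$.

(2) Apply (1) to each member of a cofinal subset of $[\lambda]^\nu$.
\end{proof}

The main step is the following $\mathsf{ZFC}$ inequality. In its proof we try to identify $\kappa^{++}$ points of $\fn\kappa2$ by guessing. In each round we make one guess for every point, and a member of a dominating family tells us which neighbourhoods of the wrong guesses to discard. Each point is found in fewer than $\kappa^+$ rounds. On the other hand, the whole run is determined by a small parameter and boundedly many of the points, so the remaining points can be predicted.

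Two ideas are borrowed. Selecting the least hypothesis that fits the past is the strategy of Hardin and Taylor \cite{HT08}. The use of spare coordinates was suggested by Shelah's theorem on long chains modulo finite \cite{She10}.

\begin{thm}\label{thm:core}
If $\nu\geq\kappa^{++}$ and $\lambda\geq\max\{\dd\nu\kappa,2^{<\kappa}\}$, then $2^\kappa\leq\cf([\lambda]^\nu)$.
\end{thm}

\begin{proof}
Let $\Lambda=\cf([\lambda]^\nu)$, so that $\Lambda\geq\lambda>\nu$, and suppose that $\Lambda<2^\kappa$. Fix a dominating family $\mathcal D\subseteq\fn{\kappa^{++}}\kappa$ of size at most $\lambda$, and well-order $\mathcal D$ and $\fn\kappa2$. By Lemma~\ref{lmm:slalom}, there are families $\mathcal S$ and $\mathcal R$ of $\kappa$-slaloms, each of size at most $\Lambda$, such that $\mathcal S$ captures all functions $\kappa^{++}\times\kappa\to\fn{<\kappa}2$ and $\mathcal R$ captures all functions $\kappa^+\to\mathcal D$.

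\smallskip
(I) \emph{Guesses.}\quad For $S\in\mathcal S$ and $\alpha<\kappa^{++}$, let
\[
K^S_\alpha=\{z\in\fn\kappa2\mid z\restr\xi\in S(\alpha,\xi)\text{ for all }\xi<\kappa\}.
\]
The members of $K^S_\alpha$ have at most $\kappa$ proper initial segments altogether.

For a sequence $\bar g=\langle g_j\mid j<i\rangle$ in $\mathcal D$ with $i<\kappa^+$, we define the \emph{guess} $y^S_\alpha(\bar g)$ by recursion on $i$. It is the least member of $K^S_\alpha$ that extends none of the sequences
\[
y^S_\alpha(\bar g\restr j)\restr g_j(\alpha)\qquad(j<i).
\]
It is undefined if there is no such member, or if an earlier guess is undefined.

Given a point $x_\alpha\in\fn\kappa2$, call $g\in\mathcal D$ \emph{safe at $\alpha$} after $(S,\bar g)$ if the guess $y=y^S_\alpha(\bar g)$ is undefined, or $y=x_\alpha$, or $y\restr g(\alpha)\nsubseteq x_\alpha$.

\smallskip
(II) \emph{An unpredictable sequence.}\quad We choose $x_\alpha\in\fn\kappa2$ by recursion on $\alpha<\kappa^{++}$. Suppose that $x_\beta$ has been chosen for all $\beta<\alpha$. For $S\in\mathcal S$ and $R\in\mathcal R$, define the \emph{local run} $\bar g$ of $(S,R)$ at $\alpha$ as follows: $g_i$ is the least member of $R(i)$ that is safe at every $\beta<\alpha$ after $(S,\bar g\restr i)$. The run stops when there is no such member, or after $\kappa^+$ steps.

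These runs produce at most $\Lambda$ guesses $y^S_\alpha(\bar g\restr i)$, and neither the runs nor the guesses depend on $x_\alpha$. Since $\Lambda<2^\kappa$, we can choose $x_\alpha$ different from all these guesses.

\smallskip
(III) \emph{The contradiction.}\quad Choose $S\in\mathcal S$ capturing $(\alpha,\xi)\mapsto x_\alpha\restr\xi$, so that $x_\alpha\in K^S_\alpha$ for all $\alpha$. Define the \emph{global run} $\bar g=\langle g_i\mid i<\kappa^+\rangle$ by letting $g_i$ be the least member of $\mathcal D$ that is safe at every $\alpha<\kappa^{++}$ after $(S,\bar g\restr i)$. Such a member exists, because safety at $\alpha$ only requires $g(\alpha)$ to be large enough and $\mathcal D$ is dominating. Choose $R\in\mathcal R$ capturing $\bar g$.

For each $i<\kappa^+$ and each $g\in R(i)$ that precedes $g_i$, pick a coordinate at which $g$ is not safe after $(S,\bar g\restr i)$. We have picked at most $\kappa^+$ coordinates, so all of them lie below some $\alpha<\kappa^{++}$. By induction on $i$, the local run of $(S,R)$ at $\alpha$ equals the global run. Hence $x_\alpha$ is not one of the guesses $y_i=y^S_\alpha(\bar g\restr i)$.

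It follows by induction on $i<\kappa^+$ that $y_i$ is defined and $y_i\restr g_i(\alpha)\nsubseteq x_\alpha$. Indeed, by the induction hypothesis $x_\alpha$ is itself a candidate for $y_i$, so $y_i$ is defined. Also $y_i\neq x_\alpha$, and $g_i$ is safe at $\alpha$.

For $j<i$, the guess $y_i$ does not extend $y_j\restr g_j(\alpha)$. So the sequences $y_i\restr g_i(\alpha)$, for $i<\kappa^+$, are pairwise distinct initial segments of members of $K^S_\alpha$. There are at most $\kappa$ of those, a contradiction.
\end{proof}

The passage from $2^\kappa$ to $2^\nu$ is a tree argument of the kind used by Jech and Prikry \cite{JP84}.

\begin{thm}\label{thm:power}
If $\nu\geq\kappa^{++}$, $\lambda\geq\max\{\dd\nu\kappa,2^{<\kappa}\}$ and $\cf([\lambda]^\nu)=\lambda$, then $2^\nu\leq\lambda$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:core}, $2^\kappa\leq\lambda$. Suppose that $\sigma\leq\nu$ is least with $2^\sigma>\lambda$. Then $|\fn{<\sigma}2|\leq\lambda$. By Lemma~\ref{lmm:slalom}, $\lambda$ many $\kappa$-slaloms suffice to capture the maps $\xi\mapsto z\restr\xi$ for all $z\in\fn\sigma2$.

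Consider the points $z$ whose maps are captured by one slalom. If $\cf(\sigma)\leq\kappa$, there are at most $\kappa^\kappa$ of them, since $z$ is determined by a cofinal set of its initial segments. If $\cf(\sigma)>\kappa$, there are fewer than $\kappa$, since any $\kappa$ of them would have distinct restrictions to some $\xi<\sigma$. Hence $2^\sigma\leq\lambda\cdot2^\kappa=\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $\lambda=\dd\nu\kappa$. Then $\cf(\lambda)>\nu\geq2^{<\kappa}$. If $\lambda<2^\nu$, then $(\ast)_\nu$ gives $\cf([\lambda]^\nu)=\lambda$, contradicting Theorem~\ref{thm:power}.
\end{proof}

Recall from \cite[\S\,5]{HV26} that the dominating number $\mathfrak d_\mu$ of $\fn\mu\mu$ equals $\dd\mu\kappa$.

\begin{crl}
If $2^{<\kappa}\leq\mu$ and $(\ast)_\mu$ holds, then $\mathfrak d_\mu=2^\mu$. In particular, if $0^\sharp$ does not exist, then $\mathfrak d_\mu=2^\mu$ for every singular $\mu$ of countable cofinality.\qed
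\end{crl}

Some assumption on $2^{<\kappa}$ is necessary. If $\kappa$ is uncountable, adding Cohen reals can make $2^\mu$ arbitrarily large without increasing $\mathfrak d_\mu$; compare \cite{Hay26}.

There are also cases in which no covering hypothesis is needed. Part (1) below is a variant of the known results quoted in the introduction. Part (2) is an application of Shelah's revised $\mathsf{GCH}$ theorem \cite{She00}, which we use in the following form. If $\beth$ is a singular strong limit cardinal and $\nu\geq\beth$, then for every sufficiently large regular $\theta<\beth$ there is $\mathcal P\subseteq[\nu]^\theta$ of size $\nu$ such that each member of $[\nu]^\theta$ is covered by fewer than $\theta$ members of $\mathcal P$.

\begin{prp}\label{prp:zfc}
Let $\eta$ be regular. Then $\dd\nu\eta=2^\nu$ in each of the following cases:
\begin{enumerate}
\item $\nu$ is the supremum of at most $\eta$ infinite cardinals $\nu_i$ with $\nu_i^\eta=\nu_i$;
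\item $\nu\geq\beth_\omega(\eta)$.
\end{enumerate}
\end{prp}

\begin{proof}
In both cases $2^\eta\leq\nu$. Given $\mathcal A\subseteq[\nu]^\eta$ of size at most $\nu$, apply Lemma~\ref{lmm:slalom}\,(1) to the maps $a\mapsto z\restr a$ on $\mathcal A$. It shows that $\fn\nu2$ is a union of $\dd\nu\eta$ sets $F$, each having fewer than $\eta$ restrictions to every $a\in\mathcal A$. It suffices to choose $\mathcal A$ so that every such $F$ has size at most $\nu$.

(1) Let $\mathcal A=\bigcup_i[\nu_i]^\eta$. Any $\eta$ distinct functions on $\nu_i$ have distinct restrictions to some member of $[\nu_i]^\eta$. So $F$ has fewer than $\eta$ restrictions to each $\nu_i$, and $|F|\leq\eta^\eta\leq\nu$.

(2) Take $\theta>\eta$ and $\mathcal P$ as above for $\beth=\beth_\omega(\eta)$, and let $\mathcal A=\bigcup_{p\in\mathcal P}[p]^\eta$. Suppose that $|F|>\nu$, so that $|F|>2^\theta$. Split $F$ along the tree $\fn{<\theta}2$: divide each piece with at least two members according to the value at a coordinate where two members differ, and take intersections at limits. At most $2^\theta$ members of $F$ ever form a singleton piece. Let $z\in F$ be one that does not.

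Along the branch of $z$ we find coordinates $\xi_i$ and points $z_i\in F$, for $i<\theta$, such that $z_i(\xi_i)\neq z(\xi_i)$ and $z_i(\xi_j)=z(\xi_j)$ for $j<i$. The $\xi_i$ are distinct, so some $p\in\mathcal P$ contains $\theta$ of them. Hence some $a\in\mathcal A$ consists of $\eta$ of them. The corresponding $z_i$ have distinct restrictions to $a$, a contradiction.
\end{proof}

The following remains open.

\begin{qst}
Can $(\ast)_\nu$ be omitted from Theorem~\ref{thm:dom}? Does the theorem hold for $\nu=\kappa^+\geq2^{<\kappa}$?
\end{qst}

\section{Cofinality numbers}\label{sec:cof}

We begin with the spaces for which Proposition~\ref{prp:zfc} is enough.

\begin{thm}\label{thm:cof mu}
If $\rho\in\{2,\kappa,\mu\}$ and $\nu=\rho^{<\mu}$, then $\cof(\M{\fn\mu\rho}\bd)=\cof(\M{\fn\mu\rho}\mu)=2^\nu$.
\end{thm}

\begin{proof}
Let $X$ be either space. There are at most $2^\mu\leq2^\nu$ conditions. By Fact~\ref{fct:basic}\,(3), an antichain contains at most $\rho^{\mu_i}$ conditions of size ${\leq}\mu_i$, for $0<i<\kappa$. So every antichain has size at most $\nu$. Every meagre set is contained in one determined by $\kappa$ maximal antichains, and hence the cofinality is at most $2^\nu$.

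For the lower bound, note that $\fn\kappa\nu$ is the increasing union of the meagre sets $\{x\mid\xi\nsubseteq\ran(x)\}$ for $\xi<\kappa^+$. By Lemmas~\ref{lmm:tree} and~\ref{lmm:box}, $X$ is likewise an increasing union of meagre sets $M_\xi$ for $\xi<\kappa^+$. The antichain \eqref{eq:antichain} gives disjoint nonempty open sets $U_\gamma\subseteq X$ for $\gamma<\nu$. For $f\colon\nu\to\kappa^+$, the set
\[
A_f=\bigcup_{\gamma<\nu}(U_\gamma\cap M_{f(\gamma)})
\]
is meagre, because a union of nowhere dense subsets of disjoint open sets is nowhere dense.

For meagre $B$, let $g_B(\gamma)$ be the least $\xi$ with $U_\gamma\cap M_\xi\nsubseteq B$. If $A_f\subseteq B$, then $g_B$ dominates $f$. So the cofinality is at least $\dd\nu{\kappa^+}$. This equals $2^\nu$ by Proposition~\ref{prp:zfc}\,(1), applied to the cardinals $\rho^{\mu_i}$ for $0<i<\kappa$.
\end{proof}

The next lower bound is due to Brendle \cite{Bre22} for $\nu=2^{<\kappa}$, and to Hayashi and van der Vlugt \cite{HV26} for $\nu=\mu^{<\kappa}$. We include the argument for general $\nu$.

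\begin{lmm}\label{lmm:brendle}
If $\nu=\nu^{<\kappa}\geq\kappa$, then $\dd\nu\kappa\leq\cof(\M{\fn\kappa\nu}\kappa)\leq2^\nu$.
\end{lmm}

\begin{proof}
The upper bound holds because the space has a base of size $\nu$. For $g\colon\nu\to\kappa$, let $C_g$ be the set of concatenations of $\kappa$ blocks of the form $\langle\gamma\rangle\append r\append\langle0\rangle$, where $\gamma<\nu$ and $r\in\fn{g(\gamma)}\nu$. The decomposition into blocks is unique, and changing the last entry of a block gives a sequence with no extension in $C_g$. So $C_g$ is nowhere dense.

Let $A$ be the increasing union of nowhere dense sets $A_\xi$ for $\xi<\kappa$. For $s\in\fn{<\kappa}\nu$ and $\gamma<\nu$, choose $r_{s,\gamma}$ with $[s\append\langle\gamma\rangle\append r_{s,\gamma}]\cap A_{\dom(s)}=\emptyset$, and put $f_s(\gamma)=\dom(r_{s,\gamma})$. If no $f_s$ dominates $g$, we can build a point of $C_g\setminus A$. Having built $s$, we pick $\gamma$ with $f_s(\gamma)<g(\gamma)$ and append a block beginning with $\langle\gamma\rangle\append r_{s,\gamma}$.

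Thus the functions $f_s$ arising from a cofinal family of meagre sets form a dominating family. Each meagre set contributes at most $\nu$ of them, and $\nu<\dd\nu\kappa$.
\end{proof}

\begin{thm}\label{thm:cof kappa}
Let $\kappa\leq\delta\leq\nu=\rho^{<\kappa}$ be cardinals with $\nu\geq\kappa^{++}$, and let $\mathcal I=\M{\fn\delta\rho}\kappa$.
\begin{enumerate}
\item $2^\nu$ is the least cardinal $\lambda\geq\cof(\mathcal I)$ with $\cf([\lambda]^\nu)=\lambda$.
\item If $(\ast)_\nu$ holds or $\nu\geq\beth_\omega(\kappa)$, then $\cof(\mathcal I)=2^\nu$.
\end{enumerate}
This applies with $\nu=\mu^{<\kappa}$ to $(\fn\kappa\mu,\kappa)$ and $(\fn\mu\mu,\kappa)$, and also to $(\fn\mu2,\kappa)$ and $(\fn\mu\kappa,\kappa)$ if $\mu\leq2^{<\kappa}$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lmm:tree} and~\ref{lmm:brendle}, $\dd\nu\kappa\leq\cof(\mathcal I)\leq2^\nu$. Also $2^{<\kappa}\leq\nu$. Now (1) follows from Theorem~\ref{thm:power}, and (2) follows from Theorem~\ref{thm:dom} and Proposition~\ref{prp:zfc}\,(2).
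\end{proof}

The theorem also bears on two earlier questions. Brendle \cite[\S\,3]{Bre22} asks whether $\kappa<2^{<\kappa}$ is consistent with $\cof(\Mk)<2^{(2^{<\kappa})}$. If $2^{<\kappa}\geq\kappa^{++}$, this requires large cardinals. Brian \cite{Bri23} asks whether the meagre and nowhere dense ideals of $\fn\omega\nu$ have the same cofinality, having shown that the second lies between the first and $2^\nu$. For $\nu\geq\aleph_2$, both equal $2^\nu$ under $(\ast)_\nu$.

The remaining spaces are handled by a routine argument with supports.

\begin{prp}\label{prp:cof cantor}
If $\theta=2^{<\kappa}<\mu$ and $\rho\in\{2,\kappa\}$, then
\[
\cof(\M{\fn\mu\rho}\kappa)=\max\{\cof(\Mk),\cf([\mu]^\theta)\}.
\]
\end{prp}

\begin{proof}
Antichains have size at most $\theta$. So every meagre set is contained in the preimage, under restriction, of a meagre subset of $(\fn S\rho,\kappa)$ for some $S\in[\mu]^\theta$. We say that such a preimage has \emph{support} $S$. By Lemma~\ref{lmm:tree}, the meagre ideal of $(\fn S\rho,\kappa)$ has cofinality $\cof(\Mk)$. Letting $S$ range over a cofinal subset of $[\mu]^\theta$ gives the upper bound.

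Now let $\mathcal F$ be a cofinal family of meagre sets. We may assume that each $F\in\mathcal F$ has a support $S_F$ of size $\theta$. Partition $\mu$ into sets $J_\alpha$ of size $\kappa$, for $\alpha<\mu$. Choose disjoint basic open sets $U_\gamma$, for $\gamma<\theta$, given by conditions with domain in $J_0$. For nonzero $\alpha_\gamma<\mu$, the set
\[
\bigcup_{\gamma<\theta}\{x\in U_\gamma\mid x\restr J_{\alpha_\gamma}\text{ is constantly }0\}
\]
is nowhere dense, and so is contained in some $F\in\mathcal F$. Then $S_F$ meets each $J_{\alpha_\gamma}$, since otherwise $U_\gamma\subseteq F$. Thus the sets $\{0\}\cup\{\alpha\mid J_\alpha\cap S_F\neq\emptyset\}$, of size at most $\theta$, cover every member of $[\mu]^\theta$. Hence $|\mathcal F|\geq\cf([\mu]^\theta)$.

Finally, for $F\in\mathcal F$ let $F^*=\{y\in\fn\theta\rho\mid[y]\subseteq F\}$. Every meagre subset of $(\fn\theta\rho,\kappa)$ is contained in some $F^*$. To prove $|\mathcal F|\geq\cof(\Mk)$, it remains to show that $F^*$ is meagre. Take open dense sets $D_\xi$, for $\xi<\kappa$, whose intersection misses $F$. Recursively choose a maximal set $\mathcal A_\xi$ of conditions $p$ such that $[p]\subseteq D_\xi$, each $p$ extends a member of every earlier $\mathcal A_\zeta$, and the restrictions $p\restr\theta$ are pairwise incompatible.

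These restrictions form a maximal antichain of conditions on $\theta$. Indeed, by induction and ${<}\kappa$-closure, any such condition extends to an $r$ on $\theta$ that includes $p_\zeta\restr\theta$ for some $p_\zeta\in\mathcal A_\zeta$, for every $\zeta<\xi$. The $p_\zeta$ form a chain, so $r\cup\bigcup_\zeta p_\zeta$ is a condition and can be extended into $D_\xi$. By maximality, $r$ is compatible with a restriction from $\mathcal A_\xi$.

So comeagre many $y\in\fn\theta\rho$ include $p_\xi\restr\theta$ for some $p_\xi\in\mathcal A_\xi$, for every $\xi<\kappa$. For such $y$, the function $y\cup\bigcup_\xi p_\xi$ extends to a point outside $F$. Hence $y\notin F^*$.
\end{proof}

\end{document}
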